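\documentclass{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\chir}{chir}
\DeclareMathOperator{\refl}{refl}
\DeclareMathOperator{\re}{Re}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
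\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{On the genus of chiral polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite chiral polyhedron is a map on an orientable surface that has all possible rotational symmetries but no reflections. Conder, \v{S}ir\'a\v{n} and Tucker showed that infinitely many orientable surfaces carry no chiral map. We prove that the number of such genera up to $X$ has order of magnitude exactly $X/\log X$, and that almost all of them have the form $sp+1$, where $p$ is prime and every odd prime factor of $s$ is a Fermat prime. We also prove that on almost every surface chirality is the rule: for every $A$ and almost all $g$, the chiral polyhedra of genus $g$ outnumber the reflexible maps of genus $g$ by a factor greater than $(\log g)^{A}$.
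\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Each Platonic solid coincides with its mirror image. On surfaces other than the sphere, full rotational symmetry no longer forces the existence of a reflection, and the maps that have the former without the latter are called chiral. Coxeter described the chiral maps on the torus in \cite{Coxeter}. Schulte and Weiss extended the notion to abstract polytopes of any rank in \cite{SchulteWeiss}.

Much of the work on chiral polytopes asks which of their invariants can be prescribed, and how scarce they really are when compared with regular polytopes; see the survey \cite{PellicerSurvey}. Pellicer proved in \cite{PellicerRank} that every rank from $3$ on occurs. Cunningham and Pellicer showed in \cite{CunninghamPellicer} that any finite chiral polytope with regular facets can be prescribed as a facet. In \cite{Montero} Montero obtained control on the last entry of the Schl\"afli symbol of such extensions. One of his methods is to mix a chiral polytope with a regular object whose Schl\"afli symbol can be adjusted.

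In rank $3$ every hyperbolic Schl\"afli symbol occurs \cite{CHNS}, but the surface has been much harder to prescribe. Garbe proved in \cite{Garbe} that there are no chiral maps of genus $2,\dots,6$, and the computer enumerations in \cite{ConderDobcsanyi,Conder} revealed further gaps. Conder, \v{S}ir\'a\v{n} and Tucker proved in \cite{CST} that there are infinitely many gaps, by classifying the rotary maps of genus $p+1$ with $p$ prime; see also \cite{BelolipetskyJones,IJR}, and \cite{FonceaReyes} for genus $p^{2}+1$. In the other direction, explicit families such as that of Sherk \cite{Sherk}, and their branched coverings \cite{Wilson}, fill various sequences and arithmetic progressions of genera. As far as we know, it had not been decided whether the gaps have density zero.

Little is known either about the proportion of chiral maps among the rotary maps on a given surface. Numerical data on chiral and reflexible maps appear in \cite{Conder,PSV}. Chen and Tang \cite{ChenTang} study the proportion when the group is symmetric or alternating, and they remark that reflexible maps should also be a minority when the genus is fixed.

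In this work we answer both questions asymptotically. We prove that the number of genera $g\leq X$ without a chiral map lies between two positive constant multiples of $X/\log X$, and that the same holds for chiral polyhedra (Theorem~\ref{thm:gaps}). Thus the gaps found in \cite{CST} are a positive proportion of all the gaps. They are also typical in form: for almost every gap, $g-1$ is a prime times a product of twos and Fermat primes. We then prove that for almost all $g$ there are at most $(\log g)^{C}$ reflexible maps of genus $g$, with $C$ an absolute constant, while the number of chiral polyhedra of genus $g$ exceeds every fixed power of $\log g$ (Theorem~\ref{thm:typical}). Therefore, on almost every surface almost every rotary map is chiral.

Our starting point is the mixing idea of \cite{Montero}, used here to adjust both entries of the Schl\"afli symbol at once. The ingredients of the mix are known: the tight regular polyhedra of \cite{Cunningham}, and metacyclic chiral maps like those in \cite{Sherk,BelolipetskyJones}. Reading the genus as a factorisation problem is an idea from Breda d'Azevedo, Nedela and \v{S}ir\'a\v{n} \cite{BNS}, and the use of characters to find divisors in residue classes goes back to Erd\H{o}s and R\'enyi \cite{Erdos,ErdosRenyi}. The restriction that the genus imposes on Sylow subgroups is also the basis of the classifications in \cite{BNS,CST,CGS}.

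In Section~\ref{sec:basics} we collect the notions that we need. In Section~\ref{sec:construction} we construct the chiral polyhedra. In Section~\ref{sec:gaps} we count the surfaces without chiral maps, and in Section~\ref{sec:typical} we compare chiral and reflexible maps on a typical surface. Section~\ref{sec:examples} contains examples and an application to chiral extensions.

\section{Basic notions}\label{sec:basics}

Our references are \cite{JonesSingerman,SchulteWeiss} for maps and polyhedra, \cite{Tenenbaum} for number theory and \cite{Gorenstein,HuppertBlackburn} for finite groups.

\subsection{Rotary maps and polyhedra}
A \emph{map} is a cellular embedding of a finite connected graph, possibly with loops and multiple edges, in a closed orientable surface. It is \emph{rotary} (or \emph{orientably regular}) if its group $G$ of orientation-preserving automorphisms is transitive on arcs. In this case $G=\langle\sigma_{1},\sigma_{2}\rangle$, where $\sigma_{1}$ and $\sigma_{2}$ are rotations about a face and an incident vertex, and $\sigma_{1}\sigma_{2}$ is an involution. Conversely, every finite group with such a pair of generators defines an oriented rotary map. Two oriented maps are isomorphic if and only if there is an isomorphism of their groups that matches the generators.

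If $\sigma_{i}$ has order $p_{i}$, then the map has \emph{Schl\"afli symbol} or \emph{type} $\{p_{1},p_{2}\}$, and its genus $g$ is given by
\begin{equation}\label{eq:euler}
2g-2=|G|\left(\frac12-\frac1{p_{1}}-\frac1{p_{2}}\right).
\end{equation}
Reversing the orientation replaces $(\sigma_{1},\sigma_{2})$ by $(\sigma_{1}^{-1},\sigma_{2}^{-1})$. The map is \emph{reflexible} if some automorphism of $G$ inverts both generators, and \emph{chiral} otherwise. It is an abstract \emph{polyhedron} if and only if $p_{1},p_{2}\geq2$ and
\begin{equation}\label{eq:intersection}
\langle\sigma_{1}\rangle\cap\langle\sigma_{2}\rangle=1.
\end{equation}
A polyhedron is \emph{dually bipartite} if its faces can be coloured with two colours so that adjacent faces have different colours. This holds whenever $\sigma_{1}\mapsto1$, $\sigma_{2}\mapsto-1$ defines a homomorphism $G\to\{\pm1\}$.

The \emph{mix} of several groups, each with a distinguished pair of generators, is the subgroup of their direct product generated by the tuple of first generators and the tuple of second generators.

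We write $\chir(g)$ for the number of chiral polyhedra of genus $g$ and $\refl(g)$ for the number of reflexible maps of genus $g$, polyhedra or not. Both are counted up to isomorphism, with mirror images identified. We use the following result.

\begin{thm}[Conder, \v{S}ir\'a\v{n} and Tucker \cite{CST}]\label{thm:CST}
If $p>13$ is a prime and $p-1$ is not divisible by $3$, $5$ or $8$, then there is no chiral map of genus $p+1$.
\end{thm}

\subsection{Densities and the sieve}
We write $f\ll h$ or $f=O(h)$ if $|f|\leq ch$ for some constant $c$. A property holds for \emph{almost all} members of a set of positive integers if the proportion of exceptions among its members up to $X$ tends to $0$. We use freely the estimates of Chebyshev and Mertens and the prime number theorem for a fixed modulus. We also need the upper-bound sieve in the following form.

\begin{thm}[{see \cite[Theorem 2.2]{HalberstamRichert}}]\label{thm:sieve}
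Let $R\geq2$. For each prime $p$ with $5\leq p\leq R$, let $\Omega_{p}$ be a set of at most four residue classes modulo $p$. The number of positive integers $u\leq R$ that avoid every $\Omega_{p}$ is
\[
\ll R\prod_{5\leq p\leq R}\left(1-\frac{|\Omega_{p}|}{p}\right),
\]
with an absolute implied constant.
\end{thm}

\section{Chiral polyhedra with prescribed genus}\label{sec:construction}

In this section we construct all the chiral polyhedra that we shall need.

\begin{thm}\label{thm:construction}
Let $n\geq3$ be odd, let $j$ and $k$ be positive integers coprime to $n$, and let $r>1$ be squarefree. For each prime $q\mid r$ let $\lambda_{q}\in\bF_{q}^{*}\setminus\{1\}$, and assume that the least common multiple of the orders of the $\lambda_{q}$ is $n$. Then there is a dually bipartite chiral polyhedron of type $\{2nj,2nk\}$ and genus
\[
g=r(njk-j-k)+1.
\]
For fixed $n$, $j$, $k$ and $r$, each isomorphism class arises from at most two tuples $(\lambda_{q})$.
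\end{thm}

\begin{proof}
We mix three kinds of groups, and denote the distinguished generators of each of them by $\sigma_{1},\sigma_{2}$.

Consider first the glide reflections
\[
\sigma_{1}:(x,y)\mapsto(x+1,-y),\qquad \sigma_{2}:(x,y)\mapsto(-x,y+1)
\]
of the plane. Their product is a half-turn. Their squares are the translations by $(2,0)$ and $(0,2)$, and each generator inverts the square of the other. Hence these translations generate a normal subgroup of index $4$. Let $T$ be the quotient of $\langle\sigma_{1},\sigma_{2}\rangle$ by $\langle\sigma_{1}^{2j},\sigma_{2}^{2k}\rangle$. This is the rotation group of a tight polyhedron of type $\{2j,2k\}$. It has order $4jk$, its generators have orders $2j$ and $2k$, and it satisfies \eqref{eq:intersection}. The abelianisation of $T$ is a $2$-group, since $\sigma_{i}^{2}$ is conjugate to its inverse. The first diagonal entry of the linear part gives a homomorphism $\epsilon:T\to\{\pm1\}$ with $\epsilon(\sigma_{1})=1$ and $\epsilon(\sigma_{2})=-1$.

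The second group is $\bZ_{n}$, with generators $1$ and $-1$. As $n$ is odd, it has no non-trivial quotient in common with $T$. Therefore their mix is $H=T\times\bZ_{n}$. In $H$ the generators have orders $2nj$ and $2nk$, and their squares commute.

Finally, for each prime $q\mid r$ let $A_{q}$ be the group generated by the affine maps
\[
\sigma_{1}:t\mapsto\lambda_{q}t,\qquad\sigma_{2}:t\mapsto1-\lambda_{q}^{-1}t
\]
of $\bF_{q}$. Their product has slope $-1$, so it is an involution. Since $\lambda_{q}$ has odd order greater than $1$, each generator has a unique fixed point, these two points are different, and the orders of the generators divide $n$ and $2n$, respectively. A non-trivial power of a generator has the same unique fixed point as that generator. It follows that $A_{q}$ satisfies \eqref{eq:intersection}, and that $\sigma_{1}^{2}$ and $\sigma_{2}^{2}$ do not commute in $A_{q}$.

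Let $G$ be the mix of $H$ and all the groups $A_{q}$. In $G$ the elements $\sigma_{1}$, $\sigma_{2}$ and $\sigma_{1}\sigma_{2}$ have orders $2nj$, $2nk$ and $2$. Let $K$ be the kernel of the projection $G\to H$. The slope in $A_{q}$ defines a homomorphism $G\to\bF_{q}^{*}$ that factors through $H$, because it is the product of $\epsilon$ and the character $1\mapsto\lambda_{q}$ of $\bZ_{n}$. Hence $K$ consists of tuples of translations, so it is a subgroup of a cyclic group of order $r$. If some $q$ did not divide $|K|$, then $G\to A_{q}$ would factor through $H$, and $\sigma_{1}^{2},\sigma_{2}^{2}$ would commute in $A_{q}$. Therefore $|K|=r$ and $|G|=4njkr$. The value of the genus now follows from \eqref{eq:euler}.

Suppose that $\sigma_{1}^{a}=\sigma_{2}^{b}$ in $G$. Both sides are trivial in $T$ and in every $A_{q}$. Thus $a$ is divisible by $2j$ and by the order of every $\lambda_{q}$, so $2nj\mid a$. This proves \eqref{eq:intersection}, and $G$ defines a polyhedron. The homomorphism $\epsilon$ shows that it is dually bipartite.

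Let $K_{q}$ be the subgroup of order $q$ of $K$. Conjugation by $\sigma_{1}$ acts on $K_{q}$ as multiplication by $\lambda_{q}$. Any other normal subgroup of order $q$ of $G$ embeds as a normal subgroup of $H$. The group $H$ acts on it through the abelianisation of $T$, because $\bZ_{n}$ is central, so the action of $\sigma_{1}$ has order a power of $2$. Hence $K_{q}$ is the only normal subgroup of order $q$ on which $\sigma_{1}$ acts with odd order greater than $1$. This shows that $(G,\sigma_{1},\sigma_{2})$ determines every $\lambda_{q}$. Inverting the generators replaces $\lambda_{q}$ by $\lambda_{q}^{-1}\neq\lambda_{q}$. Therefore the polyhedron is chiral, and the last assertion follows as well.
\end{proof}

For odd $n\geq3$, we say that a positive integer $u$ is \emph{$n$-representable} if $u=njk-j-k$ for some positive integers $j$ and $k$ coprime to $n$.

\begin{lem}\label{lem:divisors}
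If $nu+1$ has a positive divisor in every invertible residue class modulo $n^{2}$, then $u$ is $n$-representable.
\end{lem}

\begin{proof}
Every prime factor of $n$ is at least $3$, so there is an integer $j_{0}$ such that both $j_{0}$ and $j_{0}+u$ are coprime to $n$. Take a divisor of $nu+1$ congruent to $nj_{0}-1$ modulo $n^{2}$. It has the form $nj-1$ with $j\geq1$ and $j\equiv j_{0}\pmod n$, and the complementary divisor has the form $nk-1$ with $k\geq1$. The equation $nu+1=(nj-1)(nk-1)$ gives $u=njk-j-k$. In particular $k\equiv-(j_{0}+u)\pmod n$, so $k$ is coprime to $n$.
\end{proof}

\section{Surfaces without chiral maps}\label{sec:gaps}

The aim of this section is to prove the following theorem.

\begin{thm}\label{thm:gaps}
Let $N(X)$ be the number of integers $g\leq X$ such that the orientable surface of genus $g$ carries no chiral map. There is a constant $c$ such that
\[
\left(\frac{9}{32}+o(1)\right)\frac{X}{\log X}\leq N(X)\leq c\,\frac{X}{\log X}\qquad(X\to\infty).
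\]
Moreover, for each $\epsilon>0$ there is a number $S$ such that, for all large $X$, all but $\epsilon X/\log X$ of these genera have the form $sp+1$, where $p$ is prime, $s\leq S$, and every odd prime factor of $s$ is a Fermat prime. The same statements hold for chiral polyhedra in place of chiral maps.
\end{thm}

\begin{coro}
Almost every closed orientable surface carries a chiral polyhedron.
\end{coro}

For a prime $q$, let $\ell(q)$ be the least odd prime factor of $q-1$. We put $\ell(q)=\infty$ if there is none, that is, if $q$ is $2$ or a Fermat prime. Let $\cE$ be the set of positive integers $m$ with the following property: for every prime $q\mid m$ with $\ell(q)<\infty$, the number $m/q$ is not $\ell(q)$-representable. Theorem~\ref{thm:construction}, with $r=q$ and $n=\ell(q)$, gives the following remark.

\begin{rem}\label{rem:E}
If $m\notin\cE$, then there is a dually bipartite chiral polyhedron of genus $m+1$.
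\end{rem}

Each suitable prime factor of $m$ gives a separate chance of building a polyhedron. The next lemma shows that these chances behave independently.

\begin{lem}\label{lem:independent}
Let $0\leq h\leq3$. Let $n_{1},\dots,n_{h}\geq3$ be odd, and let $a_{1},\dots,a_{h}$ be positive integers such that the products $n_{i}a_{i}$ are distinct. Put
\[
\Delta=\prod_{i}n_{i}a_{i}\prod_{i<i'}|n_{i}a_{i}-n_{i'}a_{i'}|.
\]
Let $\cQ$ be a set of primes and let $R\geq2$. The number of positive integers $u\leq R$ with no prime factor in $\cQ$, and such that for every $i$ the number $a_{i}u$ is not $n_{i}$-representable, is
\[
\ll(n_{1}\cdots n_{h})^{5}(\log\log16\Delta)^{4}\,\frac{R}{(\log R)^{h/2}}\prod_{q\in\cQ,\ q\leq R}\left(1-\frac1q\right),
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Let $\cP$ be the set of primes $p\leq R$ that do not divide $6\Delta$. For a Dirichlet character $\chi$ and a positive integer $v$, put
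\[
f_{\chi}(v)=\prod_{p\in\cP,\ p\mid v}\frac{|1+\chi(p)|^{2}}{4}.
\]
Suppose that $a_{i}u$ is not $n_{i}$-representable, and let $v_{i}=n_{i}a_{i}u+1$. By Lemma~\ref{lem:divisors}, some invertible class $b$ modulo $n_{i}^{2}$ contains no divisor of $v_{i}$. Orthogonality of characters gives
\[
\sum_{\chi\bmod n_{i}^{2}}\overline{\chi(b)}\prod_{p\in\cP,\ p\mid v_{i}}\frac{1+\chi(p)}{2}=0.
\]
The principal character $\chi_{0}$ contributes $1$. By the Cauchy--Schwarz inequality,
\[
1\leq n_{i}^{2}\sum_{\chi\neq\chi_{0}}f_{\chi}(v_{i}).
\]
Hence the number that we want to bound is at most $(n_{1}\cdots n_{h})^{4}$ times the largest value of
\begin{equation}\label{eq:weighted}
\sum_{u}f_{\chi_{1}}(v_{1})\cdots f_{\chi_{h}}(v_{h}),
\end{equation}
where each $\chi_{i}$ is a non-principal character modulo $n_{i}^{2}$ and $u$ runs over the positive integers up to $R$ with no prime factor in $\cQ$.

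We bound \eqref{eq:weighted} by sieving at random. For $p\in\cP$, the roots of the polynomials $n_{i}a_{i}u+1$ modulo $p$ are distinct and non-zero. Put the $i$-th root in $\Omega_{p}$ with probability
\[
1-f_{\chi_{i}}(p)=\frac{1-\re\chi_{i}(p)}{2},
\]
independently for all $p$ and $i$. Put $0$ in $\Omega_{p}$ if $p\in\cQ\cap\cP$, and let $\Omega_{p}$ be empty if $p\notin\cP$. The sum \eqref{eq:weighted} is at most the expected number of integers $u\leq R$ that avoid every $\Omega_{p}$. By Theorem~\ref{thm:sieve} and independence, it is
\[
\ll R\exp\Bigg(-\sum_{p\in\cQ\cap\cP}\frac1p-\sum_{i=1}^{h}\sum_{p\in\cP}\frac{1-\re\chi_{i}(p)}{2p}\Bigg).
\]
Replacing $\cP$ by the set of all primes up to $R$ costs a factor of at most
\[
\exp\Big(4\sum_{p\mid6\Delta}\frac1p\Big)\ll(\log\log16\Delta)^{4}.
\]
Finally, the Euler product gives
\[
\sum_{p\leq R}\frac{\re\chi_{i}(p)}{p}=\log\left|L\left(1+\frac1{\log R},\chi_{i}\right)\right|+O(1),
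\]
and this value of the $L$-function is $O(n_{i}^{2})$ by partial summation. Thus the $i$-th character contributes a factor $O(n_{i}(\log R)^{-1/2})$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:rough}
For $2\leq Y\leq y$, the number of primes $q\leq y$ with $\ell(q)>Y$ is $O\big(y/(\log y\log Y)\big)$.
\end{lem}

\begin{proof}
Apart from at most $\sqrt y$ of them, these primes avoid the class $0$ modulo every prime up to $\sqrt y$, and the class $1$ modulo every odd prime up to $\min(Y,\sqrt y)$. Apply Theorem~\ref{thm:sieve}.
\end{proof}

\begin{prop}\label{prop:E}
The set $\cE$ has $O(X/\log X)$ elements up to $X$. For each $\epsilon>0$ there is a number $S$ such that, for all large $X$, all but $\epsilon X/\log X$ of them have the form $sp$, where $p$ is prime, $s\leq S$, and $\ell(q)=\infty$ for every prime $q\mid s$.
\end{prop}

\begin{proof}
Let $X$ be large, put $z=(\log X)^{1/100}$, and let
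\[
\cQ=\{q\text{ prime}: q\leq X^{1/4},\ \ell(q)\leq z\}.
\]
We claim that
\begin{equation}\label{eq:outside}
\sum_{q\leq X,\ q\notin\cQ}\frac1q\ll1.
\end{equation}
The primes between $X^{1/4}$ and $X$ contribute $O(1)$. A prime $q\leq z$ outside $\cQ$ is of the form $2^{a}+1$, so these primes also contribute $O(1)$. By Lemma~\ref{lem:rough} and partial summation, the primes $z<q\leq X$ with $\ell(q)>z$ contribute $O(\log\log X/\log z)=O(1)$. This proves the claim. As a consequence,
\begin{equation}\label{eq:product}
\prod_{q\in\cQ,\ q\leq R}\left(1-\frac1q\right)\ll\frac1{\log R}\qquad(2\leq R\leq X).
\end{equation}
We divide the integers $m\in\cE$ with $m\leq X$ according to their number of distinct prime factors in $\cQ$.

\emph{At least three prime factors in $\cQ$.} Write $m=q_{1}q_{2}q_{3}u$ with distinct $q_{i}\in\cQ$. We apply Lemma~\ref{lem:independent} with no excluded primes and with
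\[
n_{i}=\ell(q_{i}),\qquad a_{i}=\frac{q_{1}q_{2}q_{3}}{q_{i}},\qquad R=\frac{X}{q_{1}q_{2}q_{3}}\geq X^{1/4}.
\]
The products $n_{i}a_{i}$ are distinct because the reduced fractions $\ell(q_{i})/q_{i}$ have distinct denominators, and $\Delta\leq X^{O(1)}$. Summing over the $q_{i}$, the number of such $m$ is
\[
\ll z^{15}(\log\log X)^{7}\frac{X}{(\log X)^{3/2}}=o\left(\frac X{\log X}\right).
\]

\emph{One or two prime factors in $\cQ$.} Let $b$ be their product, let $q$ be one of them, and write $m=bu$. Then $u$ has no prime factor in $\cQ$ other than those of $b$, and $(b/q)u$ is not $\ell(q)$-representable. Removing two primes from $\cQ$ does not affect \eqref{eq:product}. We apply Lemma~\ref{lem:independent} with $h=1$ and sum over $b$. The number of such $m$ is
\[
\ll z^{5}(\log\log X)^{6}\frac{X}{(\log X)^{3/2}}=o\left(\frac X{\log X}\right).
\]

\emph{No prime factor in $\cQ$.} Let $\cS$ be the set of all positive integers up to $X$ with no prime factor in $\cQ$. By \eqref{eq:product} and Lemma~\ref{lem:independent} with $h=0$, the set $\cS$ has $O(R/\log R)$ elements up to $R$, for $2\leq R\leq X$. Taking $R=X$ completes the proof of the first assertion.

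For the second assertion we only need to look at $\cE\cap\cS$. Note that $\sum_{s\in\cS}1/s\ll1$ by \eqref{eq:outside}. Fix $Y,S\geq3$. Let $\cG$ be the set of those $m\in\cE\cap\cS$ with $m>\sqrt X$ that are not the product of a prime and an integer $s\leq S$. With $\Lambda$ the von Mangoldt function,
\[
|\cG|\log X\ll\sum_{m\in\cG}\log m=\sum_{s\in\cS}\ \sum_{d:\ sd\in\cG}\Lambda(d).
\]
We split the last sum into four parts.
\begin{enumerate}
\item The terms with $d\leq\log X$ contribute
\[
\ll\sum_{d\leq\log X}\frac{\Lambda(d)X}{d\log X}=o(X).
\]
\item The terms in which $d>\log X$ is a proper prime power contribute $o(X)$, because the sum of $\Lambda(d)/d$ over all proper prime powers converges.
\item By Lemma~\ref{lem:rough}, the terms in which $d>\log X$ is a prime with $\ell(d)>Y$ contribute
\[
\ll\sum_{s\in\cS}\frac{X}{s\log Y}\ll\frac X{\log Y}.
\]
\item In the remaining terms $d$ is a prime with $\ell=\ell(d)\leq Y$. Then $s>S$, and $s$ is not $\ell$-representable. By Lemma~\ref{lem:independent} and \eqref{eq:product}, for each $\ell$ there are $O(\ell^{6}R(\log R)^{-3/2})$ such $s\in\cS$ up to $R$. Hence their reciprocals add up to $O(\ell^{6}(\log S)^{-1/2})$. Each $s$ contributes $O(X/s)$, so the total is $O(XY^{7}(\log S)^{-1/2})$.
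\end{enumerate}
We conclude that
\[
|\cG|\ll\frac{X}{\log X}\left(\frac1{\log Y}+\frac{Y^{7}}{\sqrt{\log S}}+o(1)\right).
\]
Choose first $Y$ and then $S$ so that $|\cG|\leq\epsilon X/(2\log X)$ for large $X$. The remaining elements of $\cE\cap\cS$ above $\sqrt X$ have the form $sp$ with $s\leq S$ and $s\in\cS$. For large $X$, every prime $q\leq S$ with $\ell(q)<\infty$ belongs to $\cQ$, so no such prime divides $s$.
\end{proof}

The upper bound and the last assertion of Theorem~\ref{thm:gaps} follow from Remark~\ref{rem:E} and Proposition~\ref{prop:E}, both for maps and for polyhedra. The lower bound follows from Theorem~\ref{thm:CST}, since the primes that appear there have relative density $\frac12\cdot\frac34\cdot\frac34=\frac9{32}$.

\section{Chiral and reflexible maps on a typical surface}\label{sec:typical}

In this section we prove the following theorem.

\begin{thm}\label{thm:typical}
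\leavevmode
\begin{enumerate}
\item For every $A>0$ we have $\chir(g)\geq(\log g)^{A}$ for almost all $g$.
\item There is an absolute constant $C$ such that $\refl(g)\leq(\log g)^{C}$ for almost all $g$.
\end{enumerate}
\end{thm}

\begin{coro}
For every $A>0$ and almost all $g$, the proportion of reflexible maps among the rotary maps of genus $g$ is less than $(\log g)^{-A}$.
\end{coro}

The reason for the difference can be seen in Theorem~\ref{thm:construction}. There, each prime factor of $g-1$ may be given its own eigenvalue $\lambda_{q}$. A reflexible map would need the eigenvalue $\lambda_{q}^{-1}$ too, but a typical integer has no large repeated prime factor.

\subsection{Many chiral polyhedra}

\begin{proof}[Proof of part (1) of Theorem~\ref{thm:typical}]
The series $\sum\log(\ell-1)/(\ell-1)$ over the odd primes diverges. Fix an odd squarefree integer $n$ such that
\[
\mu=\sum_{\ell\mid n,\ \ell\text{ prime}}\frac{\log(\ell-1)}{\ell-1}>4A.
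\]
Let $y=\exp((\log X)^{1/4})$. For $m\leq X$, let $r(m)$ be the product of the primes $q\leq y$ such that $q\mid m$ and $\gcd(n,q-1)>1$. For each prime $\ell\mid n$, let $\omega_{\ell}(m)$ be the number of those $q$ with $q\equiv1\pmod\ell$. By the Tur\'an--Kubilius inequality, all but $o(X)$ integers $m\leq X$ satisfy
\begin{equation}\label{eq:turan}
\omega_{\ell}(m)=(1+o(1))\frac{\log\log X}{4(\ell-1)}\qquad\text{for every prime }\ell\mid n.
\end{equation}

The mean value of $\log r(m)$ is $O(\log y)$, so $r(m)\leq\sqrt X$ with $o(X)$ exceptions. For a fixed $r\leq\sqrt X$, Lemma~\ref{lem:independent} shows that $O_{n}(Xr^{-1}(\log X)^{-1/2})$ integers $u\leq X/r$ are not $n$-representable. The sum of $1/r$ over the squarefree integers with no prime factor above $y$ is $O((\log X)^{1/4})$. Hence $m/r(m)$ is $n$-representable for all but $o(X)$ integers $m\leq X$.

Let $m$ be none of these exceptions. Apply Theorem~\ref{thm:construction} with $r=r(m)$, taking for $\lambda_{q}$ any element of order exactly $\gcd(n,q-1)$. The least common multiple of these orders is $n$, by \eqref{eq:turan}. The number of choices is
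\[
\prod_{q\mid r}\varphi\big(\gcd(n,q-1)\big)=\prod_{\ell\mid n}(\ell-1)^{\omega_{\ell}(m)}=(\log X)^{\mu/4+o(1)},
\]
and $\chir(m+1)$ is at least half of this number.
\end{proof}

\subsection{Tame groups}
The full automorphism group of a reflexible map is a finite quotient of
\[
W=\langle\rho_{0},\rho_{1},\rho_{2}\mid\rho_{0}^{2},\rho_{1}^{2},\rho_{2}^{2},(\rho_{0}\rho_{2})^{2}\rangle=D*\langle\rho_{1}\rangle,\qquad D=\langle\rho_{0},\rho_{2}\rangle\cong\bZ_{2}^{2},
\]
and the kernel determines the map.

Let $B\geq16$. We call a finite group \emph{$B$-tame} if, for every prime $p$, its Sylow $p$-subgroups have a cyclic subgroup of index at most $\max(B,p)$. This property passes to subgroups and quotients.

\begin{lem}\label{lem:tame}
Suppose that $p^{a}\leq B/8$ whenever $p$ is prime, $a\geq2$ and $p^{a}\mid m$. Then the full automorphism group $G$ of a reflexible map of genus $m+1$ is $B$-tame.
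\end{lem}

\begin{proof}
Let the map have type $\{p_{1},p_{2}\}$. By \eqref{eq:euler}, applied to the rotation subgroup,
\[
8m=|G|-\frac{2|G|}{p_{1}}-\frac{2|G|}{p_{2}}.
\]
Therefore $t=|G|/\lcm(p_{1},p_{2})$ divides $8m$. For each prime $p$, the Sylow $p$-subgroup of one of $\langle\sigma_{1}\rangle$ and $\langle\sigma_{2}\rangle$ has index equal to the $p$-part of $t$ in a Sylow $p$-subgroup of $G$.
\end{proof}

In the rest of this section \emph{bounded} means bounded in terms of $B$. A $p$-group with a cyclic subgroup of index $p^{e}$ is generated by $e+1$ elements. Hence every section of a $B$-tame group that is a $p$-group is generated by boundedly many elements, and by two if $p>B$.

\begin{lem}\label{lem:GL2}
If $p$ is an odd prime, then every image of $W$ in $\GL_{2}(p)$ has a cyclic normal subgroup of index at most $4$.
\end{lem}

\begin{proof}
Two distinct commuting involutions of $\GL_{2}(p)$ generate a group that contains $-I$. Thus the image is generated by two elements of order at most $2$ and possibly $-I$. The product of those two elements generates the required subgroup.
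\end{proof}

The next lemma uses the classification of the finite simple groups.

\begin{lem}\label{lem:components}
There is a bounded number $K\geq B$ with the following property. Every $B$-tame quotient $G$ of $W$ has boundedly many non-abelian composition factors, and has a normal subgroup $E$ such that:
\begin{enumerate}
\item $E$ is a central product of groups $\SL_{2}(q)$ or $\PSL_{2}(q)$, where each $q\geq11$ is a prime or the square of a prime (possibly $E=1$);
\item every non-abelian composition factor of $G/E$ has order at most $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The ratio between the order and the exponent of a Sylow $2$-subgroup of $G$ is at most $B$. It is at least the product of the corresponding ratios for the composition factors. A non-abelian simple group has non-cyclic Sylow $2$-subgroups, so there are at most $\log_{2}B$ non-abelian factors.

Consider a $B$-tame non-abelian simple group. If it is alternating, its degree is bounded because its $2$-rank is. Suppose that it is of Lie type over $\bF_{q}$, in characteristic $p$. Its Lie rank is bounded, since the Weyl group is a section. A Sylow $p$-subgroup $U$ has an elementary abelian section of order $q$, so $\log_{p}q$ is bounded. Thus the order of the group is bounded if $p$ is. If $p$ exceeds both $B$ and the Coxeter number, then $U$ has exponent $p$, so $|U|\leq p^{2}$. This leaves only $\PSL_{2}(p)$ and $\PSL_{2}(p^{2})$.

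The generalised Fitting subgroup $F^{*}(G)$ consists of the elements that induce an inner automorphism on every chief factor \cite[Section X.13]{HuppertBlackburn}. Hence $G/F^{*}(G)$ is a subdirect product of the images of $G$ in the groups $\out(V)$, with $V$ a chief factor. If $V$ is a $p$-group, this image has bounded order for $p\leq B$, and is soluble for $p>B$ by Lemma~\ref{lem:GL2}. If $V$ is a power of a non-abelian simple group, the image is an extension of a soluble group by a permutation group of bounded degree. Therefore the non-abelian composition factors of $G/F^{*}(G)$ have bounded order.

Choose $K\geq B$ larger than all these bounds on orders and than $|\PSL_{2}(9)|$. Let $E$ be the product of the components of $G$ whose simple quotient has order greater than $K$. The Schur multiplier of $\PSL_{2}(q)$ has order $2$ for odd $q\geq11$, so $E$ is as required.
\end{proof}

\begin{lem}\label{lem:cohomology}
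Let $M$ be a normal subgroup of finite index in $W$, and let $V$ be a finite $W/M$-module. The number of normal subgroups $N$ of $W$ with $N\leq M$ and $M/N\cong V$ as modules is at most
\[
\frac{|H^{1}(W,V)|\,|H^{2}(W/M,V)|}{|\aut_{W}(V)|}.
\]
Moreover, $|H^{1}(W,V)|\leq|H^{1}(D,V)|\cdot|\{v\in V:\rho_{1}v=-v\}|$.
\end{lem}

\begin{proof}
Each such $N$ is the kernel of $|\aut_{W}(V)|$ surjective $W$-homomorphisms $M\to V$. The first bound follows from the exact sequence
\begin{equation}\label{eq:fiveterm}
H^{1}(W,V)\to\Hom_{W}(M,V)\to H^{2}(W/M,V).
\end{equation}
A class in $H^{1}(W,V)$ that restricts to zero on $D$ is represented by a cocycle that vanishes on $D$. Such a cocycle is determined by its value $v$ at $\rho_{1}$, and $v+\rho_{1}v=0$.
\end{proof}

\subsection{Few reflexible maps}

\begin{prop}\label{prop:count}
There is an absolute constant $C_{0}$ such that, for every $B\geq16$,
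\[
\sum_{N}\frac1{|W:N|}\ll_{B}(\log X)^{C_{0}},
\]
where $N$ runs over the normal subgroups of $W$ such that $W/N$ is $B$-tame of order at most $X$.
\end{prop}

\begin{proof}
Implied constants may depend on $B$ unless they are said to be absolute. Let $G=W/N$, and let $K$ and $E$ be as in Lemma~\ref{lem:components}. Let $N_{1}$ and $N_{2}$ be the preimages in $W$ of $E$ and $C_{G}(E)$, and put $S=E/Z(E)$. The group $W/N_{2}$ lies between $S$ and $\aut(S)$, so $N_{2}$ determines $S$. Note that $|G|\geq|W:N_{1}|\,|S|$.

\emph{Step 1. Boundedly many $N$ give the same pair $(N_{1},N_{2})$.}
The group $V=(N_{1}\cap N_{2})/N=Z(E)$ is an abelian $2$-group of bounded order. Hence there are boundedly many possibilities for the module $V$, and $H^{1}(W,V)$ has bounded order. The group $H^{2}(G/V,V)$ embeds in the corresponding cohomology group of a Sylow $2$-subgroup of $G/V$. That subgroup has a cyclic normal subgroup of bounded index, and so it has a presentation with boundedly many relations. Thus $H^{2}(G/V,V)$ has bounded order, and Lemma~\ref{lem:cohomology} applies.

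It is therefore enough to bound the two sums $\sum_{N_{2}}1/|S|$ and $\sum_{N_{1}}1/|W:N_{1}|$.

\emph{Step 2. The sum over $N_{2}$.}
Let $q$ be an odd prime $p$ or its square, and let $A=\aut(\PSL_{2}(q))$, of order $O(q^{3})$. The group $A$ has $O(q^{2})$ involutions, and each of them commutes with $O(q)$ involutions. Indeed, an involution in $\PGL_{2}(q)$ has a centraliser of order at most $4(q+1)$. Any other involution is conjugate to the field automorphism, in which case $q=p^{2}$ and the centraliser is $\PGL_{2}(p)\times\bZ_{2}$. Hence
\[
|\Hom(\bZ_{2},A)|\ll q^{2},\qquad|\Hom(D,A)|\ll q^{3}.
\]
Let $J$ be $\bZ_{2}$ or $D$. A homomorphism $J\to\aut(S)$ permutes the simple factors of $S$ in one of boundedly many ways. On an orbit of length $o$ with stabiliser $J_{0}$, there are $|A|^{o-1}|\Hom(J_{0},A)|$ ways of lifting the permutation action. This number is $O(q^{2o})$ if $J=\bZ_{2}$, and $O(q^{3o})$ if $J=D$. Since $W=D*\bZ_{2}$, we obtain
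\[
|\Hom(W,\aut(S))|\ll|S|^{5/3}.
\]
Conjugation by $\aut(S)$ acts freely on the homomorphisms whose image contains $S$, and it preserves kernels. Therefore each $S$ arises from $O(|S|^{2/3})$ subgroups $N_{2}$. As $S$ has at most $\log_{2}B$ simple factors,
\[
\sum_{N_{2}}\frac1{|S|}\ll\sum_{S}|S|^{-1/3}\ll\Big(1+\sum_{p\leq X}\Big(\frac1p+\frac1{p^{2}}\Big)\Big)^{\log_{2}B}\ll\log X.
\]

\emph{Step 3. Reduction of the sum over $N_{1}$ to one prime.}
Let $\mathcal H$ be the class of $B$-tame groups whose non-abelian composition factors have order at most $K$. The group $W/N_{1}$ is in $\mathcal H$. Its subgroups $O_{p'}(W/N_{1})$, for $p\leq X$, intersect trivially, so their preimages determine $N_{1}$. Factoring out $O_{p'}$ does not change the $p$-part of the order. Hence
\begin{equation}\label{eq:eulerproduct}
\sum_{N_{1}}\frac1{|W:N_{1}|}\leq\prod_{p\leq X}\Sigma_{p},\qquad\Sigma_{p}=\sum_{L}\frac1{|W:L|_{p}}.
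\end{equation}
Here $L$ runs over the normal subgroups of $W$ such that $H=W/L$ is in $\mathcal H$ and $O_{p'}(H)=1$, and $|W:L|_{p}$ is the $p$-part of the index. For such a group $H$ we write $P=O_{p}(H)$.

\emph{Step 4. If $p\leq K$, then $\Sigma_{p}$ is bounded.}
The group $F^{*}(H)$ is the product of $P$ and the layer of $H$, and the layer has bounded order. The elements of $H$ that centralise both the layer and $P/\Phi(P)$ form a subgroup of bounded index. This subgroup is a $p$-group. Indeed, by Burnside's theorem on coprime automorphisms, a $p'$-element in it centralises $F^{*}(H)$, and the centraliser of $F^{*}(H)$ lies in $P$.

Thus $H$ has a cyclic $p$-subgroup of bounded index. Its core $Z$ is a cyclic normal $p$-subgroup of bounded index. There are boundedly many possibilities for the preimage $M$ of $Z$ in $W$. For a given order $|Z|=p^{a}$, there are at most $4^{3}$ actions of $W$ on $Z$, since each $\rho_{i}$ acts as a square root of $1$ modulo $p^{a}$. The groups $H^{1}(D,Z)$ and $H^{2}(W/M,Z)$ have boundedly many generators and bounded exponent, so their orders are bounded. Also $|\aut_{W}(Z)|\geq|Z|/2$. By Lemma~\ref{lem:cohomology}, each value of $a$ gives boundedly many subgroups $L$. Therefore $\Sigma_{p}\ll\sum_{a\geq0}p^{-a}\ll1$.

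\emph{Step 5. If $p>K$, then $\Sigma_{p}=1+O(1/p)$, with an absolute constant.}
The trivial group contributes $1$, so let $H\neq1$. The group $H$ is $p$-soluble and $O_{p'}(H)=1$. By the Hall--Higman lemma \cite[Section 6.3]{Gorenstein}, $P\neq1$ and $H/P$ acts faithfully on $V=P/\Phi(P)$, which has dimension at most $2$. By Lemma~\ref{lem:GL2} the Sylow $p$-subgroup of $H/P$ is normal, and hence trivial. Thus $H$ splits over $P$, and $V$ is completely reducible.

Suppose that $P$ is not cyclic and that $|P|=p^{a}\geq p^{3}$. Since $P$ has a cyclic subgroup of index $p$, it is either $\bZ_{p^{a-1}}\times\bZ_{p}$ or the modular group
\[
\langle x,y\mid x^{p^{a-1}}=y^{p}=1,\ [x,y]=x^{p^{a-2}}\rangle
\]
(see \cite[Section 5.4]{Gorenstein}). In both cases the image in $V$ of the elements of order dividing $p$ is an invariant line $V_{0}$. Let $H$ act by the characters $\beta$ on $V_{0}$ and $\alpha$ on $V/V_{0}$. In the modular case, the map $w\mapsto w^{p^{a-2}}$ shows that $H$ acts on $P'$ by $\alpha$, while the commutator map shows that it acts by $\alpha\beta$. Then $\beta$ is trivial and $H$ has a quotient of order $p$. This is impossible, because $H$ is generated by involutions. So $P$ is always abelian, and one of the following two cases holds.

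(a) \emph{The group $P=V$ is an irreducible module of dimension $2$.} An abelian image of $W$ is diagonalisable over $\bF_{p}$. Hence the image of $W$ is non-abelian, $V$ is absolutely irreducible, and $\rho_{1}$ does not act as $-I$. The group $\GL_{2}(p)$ has $O(p^{2})$ involutions and $O(p^{2})$ commuting pairs of elements of order at most $2$. Thus there are $O(p^{4})$ representations of $W$ of dimension $2$, and the absolutely irreducible ones fall into $O(p)$ equivalence classes. The class of $V$ determines the preimage $M$ of $P$, which is the kernel of the representation. We have $H^{2}(W/M,V)=0$ and $H^{1}(D,V)=0$ by coprimality. By Lemma~\ref{lem:cohomology}, each class gives at most $p/(p-1)$ subgroups $L$. The contribution to $\Sigma_{p}$ is $O(p)/p^{2}$.

(b) \emph{The module $V$ is a sum of lines.} Then $H/P$ is an elementary abelian $2$-group. Let $M=W'$, which has index $8$ in $W$. The image of $M$ in $H$ is $P$. The subgroup $M\cap L$ determines $L$, since $L/(M\cap L)=O_{p'}(W/(M\cap L))$. If $|P|=p^{a}$, then $M\cap L$ corresponds to a submodule of $M/M'M^{p^{a}}$. This module is the direct sum of its eigenspaces for the eight characters of $W/M$. Each eigenspace is cyclic, because \eqref{eq:fiveterm} and Lemma~\ref{lem:cohomology} give $\dim\Hom_{W}(M,U)\leq1$ for every one-dimensional $\bF_{p}[W/M]$-module $U$. Therefore there are at most $(a+1)^{8}$ submodules. The contribution to $\Sigma_{p}$ is at most $\sum_{a\geq1}(a+1)^{8}p^{-a}=O(1/p)$.

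By Steps 4 and 5, the product in \eqref{eq:eulerproduct} is $O_{B}((\log X)^{C_{1}})$ for an absolute constant $C_{1}$. Together with Steps 1 and 2, this proves the proposition with $C_{0}=C_{1}+1$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{thm:typical}]
Let $\delta>0$. The sum of the reciprocals of the proper prime powers converges. Hence we can choose $B$ so that all but $\delta X$ integers $m\leq X$ satisfy the hypothesis of Lemma~\ref{lem:tame}. By the Hurwitz bound, a reflexible map of genus $m+1\geq2$ has at most $168m$ automorphisms. Proposition~\ref{prop:count} shows that the sum of $\refl(m+1)$ over these integers $m$ is $O_{B}(X(\log X)^{C_{0}})$. Thus only $o(X)$ of them satisfy $\refl(m+1)>(\log X)^{C_{0}+1}$. It follows that the set of $g$ with $\refl(g)>(\log g)^{C_{0}+2}$ has upper density at most $\delta$. Since $\delta$ is arbitrary, we may take $C=C_{0}+2$.
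\end{proof}

\section{Examples and chiral extensions}\label{sec:examples}

We finish with some instances of the construction in Section~\ref{sec:construction} and a consequence in rank $4$.

\begin{exam}
Let $q\equiv1\pmod3$ be a prime and let $3\nmid k$. With $n=3$, $j=1$ and $r=q$ we obtain a chiral polyhedron of type $\{6,6k\}$ and genus $q(2k-1)+1$. For $k=1$ these are the known maps of type $\{6,6\}$ and genus $q+1$ \cite{Sherk,CST}. The smallest one has genus $8$ and $84$ automorphisms.
\end{exam}

\begin{exam}
Let $n=3$, $j=k=1$ and $r=7\cdot13\cdot19$. There are two choices of $\lambda_{q}$ for each of the three primes. They give four non-isomorphic chiral polyhedra of type $\{6,6\}$ and genus $1730$.
\end{exam}

Montero proved in \cite[Theorem 3.1]{Montero} that, for every positive integer $s$, a finite dually bipartite chiral polytope with regular facets is the facet of a finite chiral polytope whose Schl\"afli symbol ends in a multiple of $2s$. The facets of a polyhedron are polygons, so they are regular. Combining his theorem with Remark~\ref{rem:E} and Proposition~\ref{prop:E}, we obtain the following result.

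\begin{coro}
For all but $O(X/\log X)$ integers $g\leq X$ the following holds. For every positive integer $s$ there is a finite chiral $4$-polytope whose facets are chiral polyhedra of genus $g$ and whose Schl\"afli symbol ends in a multiple of $2s$.
\end{coro}

Theorem~\ref{thm:gaps} gives the order of magnitude of $N(X)$, but we have not proved that $N(X)\log X/X$ converges. The last assertion of that theorem reduces this question to the genera $sp+1$, where $s$ is a fixed product of twos and Fermat primes and $p$ runs over the primes. The case $s=1$ is the one settled in \cite{CST}.

\end{document}
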